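\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mc{\mathcal}
\def\mm{{\mathbf m}}
\def\nn{{\mathbf n}}
\def\Sk{\mathrm{Sk}}
\def\tb{\mathrm{tb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rulings and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Morton--Franks--Williams inequality and Rutherford's theorem on the ruling polynomial to closed hyperbolic threefolds, with the contact structures that come from oriented $\RR$-covered Anosov flows.
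Links in such a threefold have infinitely many HOMFLY-PT invariants, and we find a basis of these, every member of which satisfies the inequality.
Their extremal coefficients show that the oriented Legendrian skein module has infinite rank and that the empty link is nonzero in it.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A skein theory in the ball assigns a module to every threefold, but gives no reason for that module to be nonzero.
For Legendrian curves the theory in the ball was determined by Haiden~\cite{flags}, who identified it with a category of flags on chain complexes.
In~\cite{skeinhall} he proposed the class of a link in the Legendrian skein module as the counterpart of the ruling polynomial in a general contact threefold.
We study this class, for oriented links, in closed hyperbolic threefolds.
Our main result shows that for contact structures coming from $\RR$-covered Anosov flows it carries infinitely many independent invariants, and that these are extremal coefficients of invariants of smooth links.

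\subsection*{Prelude: Rutherford's theorem}

All links are oriented.
For a framed link $L$, let $\tau L$ be obtained by lowering the framing of one component by $1$.
Let $O$ be a $0$-framed unknot in a ball disjoint from $L$.
The HOMFLY-PT polynomial of framed links in $\RR^3$ is determined by $F(\emptyset)=1$ and
\begin{align}
F(L_+)-F(L_-)&=zF(L_0), \tag{H1}\label{h1}\\
F(L\sqcup O)&=(a^{-1}-a)z^{-1}F(L), \tag{H2}\label{h2}\\
F(\tau L)&=aF(L). \tag{H3}\label{h3}
\end{align}
Here $L_+,L_-,L_0$ agree outside a ball.
Inside it they are a positive crossing, a negative crossing and the oriented smoothing, with the blackboard framing.

A Legendrian link $L$ is framed by the contact planes and has a total rotation number $r(L)$.
The inequality of Morton~\cite{morton} and Franks--Williams~\cite{fw}, in the form given by Fuchs--Tabachnikov~\cite{ft}, says that
\begin{equation}\label{mfw}
F(L)\in a^{|r(L)|}\,\ZZ[a]((z)).
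\end{equation}
In particular one may set $a=0$.
Rutherford~\cite{ru06} proved that the result is the oriented ruling polynomial of Chekanov--Pushkar~\cite{cp}.

Such results were later obtained in $J^1S^1$ by Chmutov--Goryunov~\cite{cg} and Rutherford~\cite{ru11}, and in $S^1\times S^2$ by Lavrov--Rutherford~\cite{lr}.
Cornwell~\cite{cornwell} proved the inequality in universally tight lens spaces.
These proofs use global fronts or grid diagrams.
The question of what happens in more general contact threefolds is raised in~\cite{lr}.

\subsection*{The skein module $\Sk(M,\xi)$}

Let $(M,\xi)$ be a cooriented contact threefold.
A generic regular homotopy of Legendrian links passes through finitely many double points.
Each gives a \textit{Legendrian triple} $L_+,L_-,L_0$, consisting of the links on the two sides and the oriented smoothing in a local Lagrangian projection.
With their contact framings these form a triple as in \eqref{h1}.
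They have the same rotation number with respect to any trivialization of $\xi$.

Write $S_\pm$ for the two stabilizations and $U$ for the standard unknot with $\tb=-1$.
The module $\Sk(M,\xi)$ over $\ZZ[z^{\pm1}]$ is defined as follows.
\begin{itemize}
\item \textbf{Generators:} Isotopy classes of Legendrian links, including $\emptyset$.
\item \textbf{Relations:} $L_+-L_-=zL_0$, \quad $L\sqcup U=z^{-1}L$, \quad $S_\pm L=0$.
\end{itemize}
These are the $\ZZ/2$-graded versions of the relations (S1)--(S3) of~\cite{flags}, with $z=q^{1/2}-q^{-1/2}$ and with each local picture rescaled by a power of $q^{1/2}$.

The empty link can vanish.
It does so if $\xi$ is overtwisted, because $U$ is then a stabilization.
With the $\ZZ$-graded relations it vanishes even for the Stein fillable $3$-torus, see Appendix~\ref{sec_torus}.

\subsection*{HOMFLY-PT series}

From now on $M$ is a closed oriented hyperbolic threefold with fundamental group $\pi$.
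For a link $L$ let $c(L)$ be the number of null-homotopic components.
The \textit{type} of $L$ is the finite multiset $\mm$ of nontrivial conjugacy classes of $\pi$ represented by the remaining components.

A \textbf{HOMFLY-PT series} is an isotopy invariant $F$ of framed links in $M$ which satisfies \eqref{h1}--\eqref{h3} and
\[
F(L)\in z^{-c(L)}\,\ZZ[a^{\pm1}][[z]].
\]
The work of Kalfagianni--Lin~\cite{kl} leads one to expect a free parameter for each type.
The problem is to choose all these parameters so that \eqref{mfw} holds for every Legendrian link at once.

\subsection*{Balanced contact structures}

For $1\neq\gamma\in\pi$ let $M_\gamma=\widetilde M/\langle\gamma\rangle$, an open solid torus.
An \textit{invariant solid torus} is a product $S^1\times D$, where $D$ is a closed disk, with a contact structure invariant under rotation of $S^1$.
We require that the set $\Gamma\subset D$ of points with Legendrian fiber is a nonempty union of disjoint proper arcs, called \textit{chords}.

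\begin{df}
Suppose $\xi$ is trivialized.
An \textbf{axis} for $\gamma$ is a Legendrian knot $C\subset M_\gamma$ which represents $\gamma$, has $r(C)=0$, and has the following property: every compact subset of $M_\gamma$ lies in the interior of an invariant solid torus in which $C$ is a fiber.
We call $\xi$ \textbf{balanced} if it is universally tight and every $\gamma\neq 1$ has an axis.
\end{df}

Examples come from dynamics.
Call a smooth Anosov flow \textit{oriented} if its stable and unstable line fields are orientable.
Such a flow is tangent to a pair of contact structures of opposite signs, constructed by Mitsumatsu~\cite{mitsumatsu} and Eliashberg--Thurston~\cite{et}, and it trivializes both.
The flow is \textit{$\RR$-covered} if the leaf space of its weak stable foliation in $\widetilde M$ is a line.

\begin{theorem}\label{thm_anosov}
For an oriented $\RR$-covered Anosov flow on a closed hyperbolic threefold, one of the two contact structures of the pair is balanced.
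Every closed orbit lifts to an axis.
\end{theorem}

We orient $M$ by this contact structure.
Fenley~\cite{fenley} constructed such flows on infinitely many closed hyperbolic threefolds.
Anosov Reeb flows, such as those of Foulon--Hasselblatt~\cite{fh}, are always $\RR$-covered~\cite{barbot01}.
See Bowden--Massoni~\cite{bm} for the comparison of their contact structures with those tangent to the flow.

\subsection*{Main result}

Let $\xi$ be balanced.
For each type $\mm$ choose a Legendrian link $L_\mm$ of type $\mm$ all of whose components lift to axes.
One obtains such a link by projecting axes to $M$ and perturbing.
In particular $L_\emptyset=\emptyset$.

\begin{theorem}\label{thm_main}
Let $\xi$ be a balanced contact structure on a closed hyperbolic threefold $M$.
\begin{enumerate}[1)]
\item For each type $\mm$ there is a unique HOMFLY-PT series $P_\mm$ with $P_\mm(L_\nn)=\delta_{\mm,\nn}$ for all $\nn$.
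\item Every HOMFLY-PT series satisfies $F=\sum_\mm F(L_\mm)P_\mm$.
For a given link, only finitely many terms contribute to each power of $z$.
\item For every Legendrian link $L$ and every $\mm$,
\[
P_\mm(L)\in a^{|r(L)|}\,\ZZ[a]((z)).
\]
\end{enumerate}
Thus a HOMFLY-PT series satisfies \eqref{mfw} for all Legendrian links if and only if it does so for the links $L_\mm$.
\end{theorem}

\begin{coro}\label{cor_main}
In the situation of the theorem, put $R_\mm(L):=P_\mm(L)|_{a=0}$ for Legendrian $L$.
\begin{enumerate}[1)]
\item Each $R_\mm$ defines a $\ZZ[z^{\pm1}]$-linear map $\Sk(M,\xi)\to\ZZ((z))$.
The links $L_\mm$, among them $\emptyset$, are linearly independent in $\Sk(M,\xi)$.
\item $R_\mm(L)$ depends only on the framed smooth link underlying $L$.
If some $R_\mm(L)$ is nonzero, then $r(L)=0$ and $L$ has maximal total contact framing in its smooth isotopy class.
\item If $L$ is null-homologous, then $\overline P_\mm(L):=a^{\tb(L)}P_\mm(L)$ is an invariant of the unframed smooth link, and every power $a^i$ which occurs in it satisfies
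\[
\tb(L)+|r(L)|\leq i.
\]
\end{enumerate}
\end{coro}

\begin{proof}
As framed links $S_\pm L=\tau L$ and $U=\tau O$.
Hence \eqref{h1}--\eqref{h3} become the relations of $\Sk(M,\xi)$ at $a=0$.
The remaining assertions follow from $R_\mm(L_\nn)=\delta_{\mm,\nn}$, from \eqref{h3}, and from part 3) of the theorem.
\end{proof}

For links in a Darboux ball, $R_\emptyset$ is the ruling polynomial.
In the setting of Theorem~\ref{thm_anosov}, any finite union of closed orbits can serve as one of the $L_\mm$, so it is nonzero in the skein module.

The result has limits.
Universal tightness is necessary for the existence of a HOMFLY-PT series with $F(\emptyset)=1$ satisfying \eqref{mfw}, see Remark~\ref{rem_necessary}, but we have not been able to show that it is sufficient.
We do not claim that the $L_\mm$ span $\Sk(M,\xi)$.
Nor do we express $R_\mm$ as a count of rulings.

\subsection*{Outline}

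Section~\ref{sec_series} constructs $P_\mm$ as a formal series near $a=1$, using only topology.
The main work is in Section~\ref{sec_reduce}, which shows that each coefficient of this series is a polynomial in $a$ with the required vanishing at $a=0$.
At a fixed order in $z$ most crossing changes can be ignored, so each component can be simplified separately in its own cover $M_\gamma$.
Theorem~\ref{thm_anosov} is proved in Section~\ref{sec_anosov}.
Appendix~\ref{sec_torus} treats the $\ZZ$-graded example mentioned above.

\section{The series $P_\mm$}\label{sec_series}

This section does not involve the contact structure.
In Subsection~\ref{subsec_wall} we show that a link invariant can be recovered from its jumps under crossing changes, and in Subsection~\ref{subsec_construct} we apply this degree by degree.
The method is that of Kalfagianni--Lin~\cite{kl}, see also~\cite{kalf} for framed links.
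We give the proof because we make no assumption on the homology of $M$.

\subsection{Wall-crossing}\label{subsec_wall}

Let $\mc X$ be a connected component of the space of framed immersions of $k$ numbered, parametrized circles in $M$.
Write $L_\times$ and $L_{\times\times}$ for immersions with exactly one and exactly two double points, where the two tangent lines at each double point are distinct.

\begin{lemma}\label{lem_integrate}
Let $j$ be a locally constant function on the set of all $L_\times\in\mc X$, with values in a $\QQ$-vector space.
Suppose that
\begin{equation}\label{local_int}
j(L_{\times+})-j(L_{\times-})=j(L_{+\times})-j(L_{-\times})
\end{equation}
for every $L_{\times\times}$.
Then there is a locally constant function $\varphi$ on the embeddings in $\mc X$ with $\varphi(L_+)-\varphi(L_-)=j(L_\times)$.
It is unique up to an additive constant.
\end{lemma}

\begin{proof}
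To a generic loop in $\mc X$ assign the signed sum of the values of $j$ along it.
The immersions $L_{\times\times}$ form the only stratum of codimension two, as triple points and tangential double points have codimension three.
By \eqref{local_int} the sum therefore defines a homomorphism on $\pi_1\mc X$.
We must show that it vanishes, and it is enough to do so on a subgroup of finite index.

By the Smale--Hirsch theorem, the space of framed immersions of one circle is weakly equivalent to the free loop space of the frame bundle $M\times SO(3)$.
The latter manifold has $\pi_2=0$, so
\[
\pi_1\mc X=\prod_{i=1}^k\bigl(Z(\gamma_i)\times\ZZ/2\bigr),
\]
where $\gamma_i$ is the class of the $i$-th component and $Z(\gamma_i)$ is its centralizer in $\pi$.
Choose as base point an embedding whose null-homotopic components are small split unknots.
If $\gamma_i\neq1$, then $Z(\gamma_i)$ is infinite cyclic, and rotating the parametrization gives an element which projects to $\gamma_i$.
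If $\gamma_i=1$, then dragging the small unknot around loops in $M$ gives elements which project onto $\pi$.
All these loops consist of embeddings, and they generate a subgroup of finite index.
\end{proof}

\subsection{Construction}\label{subsec_construct}

Put $a=e^t$, which embeds $\ZZ[a^{\pm1}]$ in $\QQ[[t]]$.

\begin{prop}\label{prop_series}
For each type $\mm$ there is an isotopy invariant $P_\mm$ of framed links which satisfies \eqref{h1}--\eqref{h3} and
\[
P_\mm(L_\nn)=\delta_{\mm,\nn},\qquad P_\mm(L)\in z^{-c(L)}\QQ[[t,z]].
\]
\end{prop}

\begin{proof}
Grade $\QQ[t,z^{\pm1}]$ by total degree and write $[\,\cdot\,]_d$ for the part of degree $d$ of a formal sum.
The series $\kappa=(a^{-1}-a)z^{-1}$ has terms of degree $\geq0$ only.
We construct $F=P_\mm$ as $\sum_{d\geq0}F_d$, with $F_d$ homogeneous of degree $d$.
Put $F_{-1}=0$, and suppose that the terms of degree less than $d$ are defined and satisfy the relations in those degrees.

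\textit{Crossing changes.}
Put $j(L_\times)=zF_{d-1}(L_0)$.
To form $L_0$ one first deforms the framing to the blackboard framing near the double point.
Two ways of doing so change $L_0$ by twists with total sum zero, so $j$ is well defined by \eqref{h3}.
Both sides of \eqref{local_int} equal $z^2F_{d-2}(L_{00})$.

Fix the free homotopy classes of $k$ numbered components.
The framed immersions in these classes form $2^k$ connected components, which are permuted by the twists $\tau_1,\ldots,\tau_k$.
Let $\mc X$ be one of them, and let $\varphi$ be given on $\mc X$ by Lemma~\ref{lem_integrate}.

\textit{Twists.}
For $L\in\mc X$ and $\epsilon\in\ZZ^k$ with sum $|\epsilon|$ define
\begin{equation}\label{def_Fd}
F_d(\tau^\epsilon L):=\varphi(L)+\bigl[(a^{|\epsilon|}-1)F(L)\bigr]_d.
\end{equation}
The last term involves only $F_0,\ldots,F_{d-1}$.
To check consistency, draw $L$ and $\tau_i^2L$ as $\tau_iL$ with a positive and a negative curl.
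They differ by one crossing change, whose smoothing is $\tau_iL\sqcup O$.
Hence
\[
\varphi(L)-\varphi(\tau_i^2L)=zF_{d-1}(\tau_iL\sqcup O)=\bigl[(1-a^2)F(L)\bigr]_d.
\]
Since $\tau^\epsilon$ preserves $\mc X$ only for $\epsilon\in2\ZZ^k$, this shows that \eqref{def_Fd} is well defined.

The function $F_d$ satisfies \eqref{h1} and \eqref{h3} in degree $d$, and these determine it up to a constant.
Permuting homotopic components therefore changes it by a constant.
This constant is a homomorphism from a finite group to a $\QQ$-vector space, so it is zero.
Thus $F_d$ does not depend on the numbering.
Every homotopy class of links contains exactly one of the links $L_\nn\sqcup O\sqcup\cdots\sqcup O$.
We fix the constant by giving this link the value $[\delta_{\mm,\nn}\kappa^c]_d$, where $c$ is the number of copies of $O$.

\textit{Unknots and poles.}
By the relations in lower degrees, $F_d(L\sqcup O)-[\kappa F(L)]_d$ is unchanged by crossing changes and twists of $L$.
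It vanishes on the links just used for normalization, so \eqref{h2} holds in degree $d$.
Finally, $F_d(L)\in z^{-c(L)}\QQ[t,z]$ holds for those links.
By induction it is preserved by twists, and also by crossing changes, because $c(L_0)\leq c(L_\pm)+1$.
\end{proof}

If $L$ has type $\mm$, then the term of degree zero in $P_\mm(L)$ is $(-2t/z)^{c(L)}\neq0$.
So the bound in Corollary~\ref{cor_main} is never vacuous.

\section{Reducing Legendrian links}\label{sec_reduce}

The aim of this section is to prove Theorem~\ref{thm_main}.
Subsection~\ref{subsec_closed} formulates an induction principle for Legendrian links.
The next three subsections carry out the induction in $\widetilde M$, in $J^1S^1$, and in an arbitrary invariant solid torus.
The proofs are completed in Subsections~\ref{subsec_chords} and~\ref{subsec_proof}.
Throughout, $\xi$ is balanced.
Since $z$ is in use, we write the standard contact form as $du-y\,dx$.

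\subsection{Closed sets of links}\label{subsec_closed}

Call the crossing of a Legendrian triple \textit{inessential} if both strands belong to one component and at least one of the two loops into which the crossing divides it is null-homotopic.
In this case $L_0$ has the same type as $L_\pm$.
All other crossings are \textit{essential}.

\begin{df}
A set $\mc G$ of isotopy classes of Legendrian links of type $\mm$ is \textbf{closed} if it has the following properties.
\begin{enumerate}[(G1)]
\item At an essential crossing, $L_+\in\mc G$ if and only if $L_-\in\mc G$.
\item At an inessential crossing the same holds, provided $L_0\in\mc G$.
\item If $L\in\mc G$, then $L\sqcup U$ and all stabilizations of $L$ are in $\mc G$.
\item If $r(L)=0$ and $\mc G$ contains a link obtained from $L$ by stabilizations of one and the same sign, then $L\in\mc G$.
\end{enumerate}
\end{df}

\begin{prop}\label{prop_closed}
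A closed set which contains $L_\mm$ contains every Legendrian link of type $\mm$.
\end{prop}

Fix a closed set $\mc G$.
A component in the class $\gamma$ lifts to a knot in $M_\gamma$, where we put $M_1=\widetilde M$.
A Legendrian isotopy of this lift projects to a regular homotopy in $M$, which we may perturb to be generic.
All its crossings are essential, since a null-homotopic loop would lift to a closed loop and produce a double point in $M_\gamma$.
By (G1) we obtain the following principle.
\begin{equation}\label{lifting}
\text{\textit{Whether $L\in\mc G$ depends only on the isotopy classes of the lifts of its components.}}
\end{equation}

\subsection{Null-homotopic components}

For a Legendrian knot $J\subset\RR^3$ let $L\#J$ denote the connected sum with a chosen component of $L$, performed in a small ball.
This is well defined, and every long Legendrian knot in $\RR^3$ is isotopic with compact support to the connected sum of the $x$-axis with some $J$, see~\cite{ft,eh03}.

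We use Rutherford's reduction of fronts~\cite[Lemma 3.3]{ru06}, in the oriented form in which it appears in the proof of~\cite[Theorem 1]{ng}.

\begin{lemma}[Rutherford]\label{lem_ru}
Let $\mc R$ be a set of isotopy classes of Legendrian links in $\RR^3$ which contains $\emptyset$ and is preserved by stabilization and by split union with $U$.
Suppose that for every Legendrian triple with $L_0\in\mc R$ we have $L_+\in\mc R$ if and only if $L_-\in\mc R$.
Then $\mc R$ contains all Legendrian links.
\end{lemma}

\begin{lemma}\label{lem_null}
If $L\in\mc G$, then $\mc G$ contains every connected sum $L\#J$ and every link obtained from $L$ by adding null-homotopic components.
\end{lemma}

\begin{proof}
Let $\mc J$ be the set of knots $J$ such that $L\#J\in\mc G$ for all $L\in\mc G$ and all choices of component.
For $J\in\mc J$ and $L\in\mc G$, the split union $L\sqcup J=(L\sqcup U)\#J$ is in $\mc G$ as well.
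We apply Lemma~\ref{lem_ru} to the set $\mc R$ of links all of whose components are in $\mc J$.

Clearly $U\in\mc J$, and $\mc J$ is preserved by stabilization because of (G3).
A crossing change between two components does not alter either of them.
It remains to consider a triple $J_+,J_-,J'\cup J''$ with $J',J''\in\mc J$.
Connected sum with $L$ at a point of $J''$ away from the crossing gives a triple in $M$ with inessential crossing.
Its third member is $(L\#J'')\cup J'$.
This link is in $\mc G$ by \eqref{lifting}, since the split union $(L\#J'')\sqcup J'$ is.
By (G2), $J_+\in\mc J$ if and only if $J_-\in\mc J$.
So $\mc J$ contains all knots.

Since $\widetilde M$ is tight, it is the standard contact $\RR^3$ by Eliashberg~\cite{eliashberg}.
The lift of a null-homotopic component can therefore be shrunk into a small ball.
The second assertion now follows from \eqref{lifting}.
\end{proof}

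Now fix all components but one, whose class is $\gamma\neq1$.
Let $\mc K$ be the set of Legendrian knots in $M_\gamma$, representing $\gamma$, whose perturbed projections complete the fixed components to a link in $\mc G$.
This set is invariant under isotopy by \eqref{lifting}.
From (G1), (G2) and Lemma~\ref{lem_null} we get two rules.
\begin{enumerate}[(K1)]
\item If $K\in\mc K$, then $K\#J\in\mc K$ for all $J$.
\item A crossing change in $M_\gamma$ preserves membership in $\mc K$ if neither of its two loops is null-homotopic.
It also does so if one loop is null-homotopic and the other, after smoothing, is in $\mc K$.
\end{enumerate}
In the next two subsections all closed knots represent $\gamma$.

\subsection{The $1$-jet space of the circle}

The following is a version of Rutherford's reduction of annular fronts~\cite{ru11}.
Rule (K2) makes its proof short.

\begin{lemma}\label{lem_jet}
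Let $W\subset M_\gamma$ be an open set contactomorphic to $J^1S^1$.
If $\mc K$ contains the zero section, then it contains all knots in $W$.
\end{lemma}

\begin{proof}
Write $S^1=\RR/\ZZ$.
We use induction on the number $N$ of points in which $K$ meets the plane $x=0$, assumed transverse to $K$.
Without changing $N$ we may make the front of $K$ horizontal for $|x|\leq2\varepsilon$.
Cutting along the plane gives $N$ arcs in $J^1[0,1]$.
If $N=1$, then $K$ is a connected sum of the zero section with some $J$, and (K1) applies.

If $N>1$, then some arc $A$ has both ends on the same side, say on $x=0$, because the algebraic intersection number is one.
Let $A'$ be the arc with the same ends whose front has one cusp, has no crossings, and lies over $[0,\varepsilon]$.
Bending, as in~\cite[Subsection 3.1]{flags}, is a bijection between isotopy classes of long knots and of arcs with these ends.
It takes the straight line to $A'$.
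So $A$ is isotopic relative to its ends to $A'\#J$ for some $J$.

Perform this isotopy while keeping the other arcs fixed.
Every crossing which occurs involves two different arcs, so each of its loops meets $x=0$ in fewer than $N$ points.
By induction and (K2), membership in $\mc K$ is preserved.
By (K1) it remains to treat the knot with $A'$ in place of $A$.
This knot meets $x=2\varepsilon$ in $N-2$ points, so it is in $\mc K$ by induction after a translation.
\end{proof}

\subsection{Invariant solid tori}\label{subsec_invariant}

Let $V=S^1\times D$ be an invariant solid torus.
It has an invariant contact form $\beta+f\,dx$, where $\beta$ and $f$ are defined on $D$ and $\Gamma=\{f=0\}$.
The contact condition gives $\beta\wedge df\neq0$ along $\Gamma$.
Near a chord we can therefore write $\beta=g\,du$ with $g>0$ and use $u$ and $y=-f/g$ as coordinates.
In these coordinates the contact structure is $\mathrm{Ker}(du-y\,dx)$.

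A \textit{region} is a component $R$ of $\mathrm{int}(D)\setminus\Gamma$.
It is an open disk, and over it the contact structure is $\mathrm{Ker}(dx+\lambda)$ with $\lambda=\beta/f$.
The form $d\lambda$ is an area form on $R$.
Near a chord $\lambda=-du/y$, so $R$ has infinite area near every point of an adjacent chord.

\begin{lemma}\label{lem_straight}
Let $A,A'$ be embedded Legendrian arcs in the cover $\RR\times R$ of $S^1\times R$, which end transversally on $\RR\times\Gamma$ and agree near both ends.
Suppose that the projection of $A'$ to $R$ is an embedding.
Then $A$ is isotopic to $A'\#J$ for some $J$, with compact support in $\RR\times R$.
\end{lemma}

\begin{proof}
The projection of $A'$ is a proper line which divides $R$ into two half-planes of infinite area.
Normalize the area form near this line, and apply Moser's argument in its noncompact form~\cite{gs} on each side.
This gives an area preserving diffeomorphism $R\to\RR^2$ which takes the line to the first coordinate axis.
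It lifts to a contactomorphism $\RR\times R\to\RR^3$ which takes $A'$ to the $x$-axis and $A$ to a long knot.
\end{proof}

\begin{lemma}\label{lem_invariant}
Let $V\subset M_\gamma$ be an invariant solid torus whose fibers represent $\gamma$.
If $\mc K$ contains all Legendrian fibers, then it contains all knots in the interior of $V$.
\end{lemma}

\begin{proof}
Put $\Sigma=S^1\times\Gamma$.
We may assume that $K$ meets $\Sigma$ transversally, in $n$ points with distinct images in $\Gamma$, and we use induction on $n$.
The regions and chords are the vertices and edges of a tree, in which $K$ describes a closed walk of length $n$.
In particular $n$ is even.

If $n\leq2$, then $K$ lies over the interior of a subdisk $D'$ which meets $\Gamma$ in a single arc.
For generic $D'$ the boundary of $S^1\times D'$ is convex, with two dividing curves parallel to the fibers.
By the uniqueness of such tight solid tori~\cite{giroux,honda}, it is a standard neighborhood of a Legendrian fiber.
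Its interior is a copy of $J^1S^1$, and Lemma~\ref{lem_jet} applies.

Let $n\geq4$.
The points on $\Sigma$ cut $K$ into $n$ arcs.
Call a regular homotopy of $K$ \textit{admissible} if it keeps $n$ transverse intersections with $\Sigma$ and the lift of each arc to $\RR\times D$ stays embedded.
At a crossing of such a homotopy, a null-homotopic loop cannot lie within a single arc.
It therefore meets $\Sigma$, and the other loop meets $\Sigma$ fewer than $n$ times.
By induction and (K2), generic admissible homotopies preserve membership in $\mc K$.
We use them to cancel two points of $K\cap\Sigma$.

\begin{enumerate}
\item \textit{Choice of an arc.}
A closed walk in a tree turns back somewhere, so some arc has both ends over the same chord.
Fix this chord and coordinates $(u,y)$ near it.
Among the arcs with both ends over it choose $A_0$, running from $u=u_0$ to $u=u_1$, with $|u_0-u_1|$ minimal.
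Let $A_{-1}$ and $A_1$ be the preceding and the following arc.
They are distinct because $n\geq4$.
By minimality, their far ends do not lie over the segment of the chord between $u_0$ and $u_1$.
So there is a rectangle
\[
B=\{u\in I,\ |y|\leq\varepsilon\}\subset D
\]
which contains this segment in its interior and misses the images of the far ends.

\item \textit{A model.}
Choose a function $h$ from a compact interval onto $I$ with exactly two critical points $x_0,x_1$, both nondegenerate, such that $h(x_i)=u_i$.
We arrange that, when traversed in the direction from $x_0$ to $x_1$, it runs from one end of $I$ to $u_0$, back to $u_1$, and then to the other end of $I$.
Choose also a deformation of $h$, fixed near the ends, in which the two critical points approach each other and cancel.
After stretching the $x$-axis, the $1$-jets of all these functions lie over $B$.
The curve $j^1h$ consists of a middle piece on one side of $\Sigma$ and two outer pieces on the other side.
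Replacing $x$ by $-x$ if necessary, we put the middle piece on the same side as $A_0$.

\item \textit{Matching the ends.}
A contact Hamiltonian of the form $yk(u)$, cut off near the chord, vanishes on $\Sigma$.
Its flow preserves $\Sigma$ and rotates each Legendrian fiber by an amount which we can prescribe as a function of $u$.
We may therefore assume that a lift of $A_0$ has the same endpoints as the middle piece of $j^1h$.

Near each of these points both curves can be parametrized by $y$, and are then determined by the function $x(y)$ through $du=y\,dx$.
Interpolate between the two functions for small $|y|$, and correct the integral of $y\,dx$ on either side.
This makes $K$ agree with $j^1h$ near both points and adds no intersections with $\Sigma$.

\item \textit{Straightening.}
Let $A_0'$ be the middle piece of $j^1h$.
Extend the projection of each outer piece, outside $B$, to an embedded arc which agrees near its far end with the projection of $A_{\pm1}$.
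The change in $x$ along its Legendrian lift is $-\int\lambda$.
We can give this integral any value by pushing a finger to one side or the other, since both sides have infinite area near the far end.
We obtain Legendrian arcs $A'_{\pm1}$ in $\RR\times D$ which have embedded projections and agree with the lifts of $A_{\pm1}$ near both ends.

By Lemma~\ref{lem_straight}, an admissible homotopy replaces $A_i$ by $A_i'\#J_i$ for $i=-1,0,1$.
By (K1) it suffices to treat the knot $K'$ in which each $A_i$ is replaced by $A_i'$.

\item \textit{Cancelling.}
The knot $K'$ contains $j^1h$, to which we apply the chosen deformation.
Until the critical points cancel, each of the three pieces projects to a graph over the $u$-axis inside $B$, while the remaining parts of $A'_{\pm1}$ project outside $B$.
So the three arcs keep embedded projections, and the homotopy is admissible.
Generically the knot is embedded at the moment of cancellation.
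Just afterwards it meets $\Sigma$ in $n-2$ points and is in $\mc K$ by induction.
\qedhere
\end{enumerate}
\end{proof}

\subsection{The proof of Proposition~\ref{prop_closed}}\label{subsec_chords}

Lemma~\ref{lem_invariant} requires one fiber for each chord, whereas $L_\mm$ supplies only one fiber in each solid torus.
Property (G4) allows us to pass from one chord to the next.

Let $L$ have type $\mm=\{\gamma_1,\ldots,\gamma_e\}$.
By Lemma~\ref{lem_null} we may assume $c(L)=0$.
By \eqref{lifting} we may regard $L$ as a tuple of knots $K_i\subset M_{\gamma_i}$, and $L_\mm$ as a tuple of axes.
Choose an invariant solid torus $V_i$ which contains $K_i$ in its interior and has the $i$-th axis as a fiber.

Orient all fibers of $V_i$ like the axis.
With respect to an $S^1$-invariant trivialization of $\xi|_{V_i}$, all Legendrian fibers have rotation number zero.
They are homologous, so they have equal rotation numbers with respect to the given trivialization too.
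Since one of them is the axis, this common value is zero.

Let $C,C'$ be Legendrian fibers over two chords adjacent to the same region.
The fibers over that region are transverse knots, all transversely isotopic.
They are transverse push-offs, of the same sign, of both $C$ and $C'$.
Legendrian knots with isotopic positive push-offs become isotopic after negative stabilizations, and likewise with the signs exchanged~\cite{efm,eh01}.
Thus there is a sign $\epsilon$ such that $S_\epsilon^jC$ and $S_\epsilon^{j'}C'$ are isotopic for some $j,j'$.

If a tuple of Legendrian fibers containing $C$ is in $\mc G$, then (G3) and (G4) show that it remains so when $C$ is replaced by $C'$.
Fibers over the same chord are isotopic, and the tree of chords and regions is connected.
Starting from $L_\mm$, we conclude that every tuple of Legendrian fibers is in $\mc G$.
Finally, apply Lemma~\ref{lem_invariant} in $V_1,\ldots,V_e$ in turn.
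After the $i$-th step, $\mc G$ contains every tuple consisting of $K_1,\ldots,K_i$ and arbitrary Legendrian fibers of $V_{i+1},\ldots,V_e$.
For $i=e$ this says $L\in\mc G$.
\qed

\subsection{The proof of Theorem~\ref{thm_main}}\label{subsec_proof}

Let $P_\nn$ be the invariants from Proposition~\ref{prop_series}.
Write $P_\nn^{[\ell]}(L)\in\QQ[[t]]$ for the coefficient of $z^{\ell-c(L)}$ in $P_\nn(L)$.
It vanishes for $\ell<0$.
We claim that for every Legendrian link $L$ and every $\ell$,
\begin{equation}\label{claim}
P_\nn^{[\ell]}(L)\in a^{|r(L)|}\ZZ[a]\ \text{ for all }\nn,\qquad P_\nn^{[\ell]}(L)=0\ \text{ for all but finitely many }\nn.
\end{equation}
We use induction on the pair $(\ell,e)$ in lexicographic order, where $e$ is the number of components which are not null-homotopic.
Fix $\ell\geq0$ and a type $\mm$ with $e$ elements.
Let $\mc G$ be the set of Legendrian links of type $\mm$ which satisfy \eqref{claim}.
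It contains $L_\mm$, because $r(L_\mm)=0$.
By Proposition~\ref{prop_closed} it suffices to show that $\mc G$ is closed.

Relation \eqref{h1} gives
\[
P_\nn^{[\ell]}(L_+)-P_\nn^{[\ell]}(L_-)=P_\nn^{[\ell']}(L_0),\qquad \ell'=\ell-1+c(L_0)-c(L_\pm),
\]
and the three links have the same rotation number.
At an inessential crossing $\ell'=\ell$, which proves (G2).
At an essential crossing $\ell'<\ell$, unless two components which are not null-homotopic merge into one which is.
In that case $\ell'=\ell$ and $e$ drops by two.
So the induction hypothesis applies to $L_0$ at every essential crossing, which proves (G1).

Property (G3) follows from
\[
P_\nn^{[\ell]}(L\sqcup U)=(1-a^2)P_\nn^{[\ell]}(L),\qquad P_\nn^{[\ell]}(S_\pm L)=aP_\nn^{[\ell]}(L),\qquad |r(S_\pm L)|\leq|r(L)|+1.
\]
For (G4), suppose that $r(L)=0$ and that $L'\in\mc G$ arises from $L$ by $j$ stabilizations of the same sign.
Then $|r(L')|=j$, so
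\[
a^jP_\nn^{[\ell]}(L)=P_\nn^{[\ell]}(L')\in a^j\ZZ[a].
\]
Dividing by $a^j$ gives $L\in\mc G$.
This proves \eqref{claim}, and with it part 3).

Every framed link differs from a Legendrian one by twists.
So \eqref{claim} also shows that each $P_\nn$ is a HOMFLY-PT series, and that the sum in part 2) has the stated finiteness.

Let $F$ be any HOMFLY-PT series.
Then $F'=F-\sum_\nn F(L_\nn)P_\nn$ is a HOMFLY-PT series which vanishes on every $L_\nn$.
Repeat the induction above with \eqref{claim} replaced by the condition that the coefficient of $z^{\ell-c(L)}$ in $F'(L)$ is zero.
The same formulas show that the corresponding sets are closed, so $F'=0$.
This proves part 2) and the uniqueness in part 1).
\qed

\begin{remark}\label{rem_necessary}
Let $\xi$ be any contact structure on $M$, and let $F$ be a HOMFLY-PT series with $F(\emptyset)=1$.
For a null-homotopic knot, the coefficient of $z^{-1}$ in $F$ is unchanged by essential crossing changes, so it depends only on the framed lift to $\widetilde M$.
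If the lift bounds an overtwisted disk, then it is a $0$-framed unknot and the coefficient is $a^{-1}-a$.
Hence \eqref{mfw} can hold only if $\xi$ is universally tight.
\end{remark}

\section{Anosov flows}\label{sec_anosov}

In this section we prove Theorem~\ref{thm_anosov}.
Subsection~\ref{subsec_criterion} reduces the existence of an axis to a bound on twisting numbers.
Subsection~\ref{subsec_orbit} collects the facts about the flow which we need, and the axes are constructed in Subsection~\ref{subsec_axes}.

\subsection{Recognizing an axis}\label{subsec_criterion}

Let $\xi$ be trivialized and universally tight.
A \textit{core} of $M_\gamma\cong S^1\times\RR^2$ is a knot smoothly isotopic to $S^1\times\{0\}$.
Fix a Legendrian core $C$.
Its contact framing determines a reference framing on every core of $M_\gamma$, and by lifting on every core of $M_{\gamma^k}$.
The \textit{twisting} of a Legendrian core is its contact framing minus the reference framing.

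Let $V$ be a tubular neighborhood of a core, with convex boundary.
We say that $V$ has \textit{slope} $p/q$, with $q>0$, if its dividing curves run $p$ times along the meridian and $q$ times along the reference longitude.
A standard neighborhood of a core with twisting $n$ has slope $n$.
We use two parts of the classification of Giroux~\cite{giroux} and Honda~\cite{honda}.
\begin{enumerate}[(T1)]
\item If $V'\subset V$ are two such tight solid tori, then the slope of $V'$ is at most that of $V$.
\item Consider a tight $T^2\times[0,1]$ with convex boundary in standard form, in which all convex tori parallel to the boundary have the same slope.
Then the contact structure is invariant under a circle action in the direction of the dividing curves.
In the quotient annulus, the Legendrian orbits form a union of proper arcs (see~\cite[Lemma 5.7]{honda}).
\end{enumerate}

\begin{lemma}\label{lem_criterion}
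Suppose $r(C)=0$, and that the twisting of Legendrian cores of $M_{\gamma^k}$ has an upper bound independent of $k\geq1$.
Then $C$ is an axis.
\end{lemma}

\begin{proof}
Any compact subset of $M_\gamma$ lies in the interior of a tubular neighborhood $V$ of $C$ with convex boundary in standard form.
Let $p/q$ be its slope.
Since $V$ contains a standard neighborhood $N$ of $C$, (T1) gives $p\geq0$.
The preimage of $V$ in $M_{\gamma^{kq}}$ has slope $kp$, and a Legendrian divide on its boundary is a core with twisting $kp$.
The bound forces $p=0$.

By (T1), all convex tori between $\partial N$ and $\partial V$ and parallel to them have slope zero.
By (T2), the region between them is invariant under a circle action in the longitudinal direction.
The same is true of $N$, with $C$ as an orbit.
So $V$ is an invariant solid torus with fiber $C$.
\end{proof}

\subsection{The orbit space}\label{subsec_orbit}

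Let $X$ generate an oriented $\RR$-covered Anosov flow on $M$.
We rely on the following results.
\begin{enumerate}[(A1)]
\item There are cooriented contact structures $\xi,\xi'$ of opposite signs which contain $X$ and are transverse to each other and to both weak foliations.
There is a Liouville form on $M\times[-1,1]$ which induces them on the two boundary components.
See~\cite{mitsumatsu,et,hozoori}.
\item The space $\mc O$ of orbits in $\widetilde M$ is a plane, and $\widetilde M\to\mc O$ is a trivial $\RR$-bundle.
Since $M$ is hyperbolic, the flow is \textit{skewed}.
This means that the leaf spaces of the two weak foliations can be identified topologically with $\RR$ so that
\[
\mc O=\{(s,s')\mid s<s'<s+1\},
\]
and each $\gamma\in\pi$ acts by $(s,s')\mapsto(g(s),g(s'))$ for an increasing homeomorphism $g$.
If $g$ has a fixed point, then $\gamma$ has a fixed point in $\mc O$.
See~\cite{barbot95,fenley}.
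\item The weak foliations are of class $C^1$, see~\cite{hps}.
\end{enumerate}

At a point of $\mc O$, the two foliations divide the remaining tangent lines into two open intervals.
Call a line \textit{increasing} if $s$ and $s'$ vary in the same direction along it.
At each point of $\widetilde M$ the planes $\xi$ and $\xi'$ project to lines in different intervals.
We name them so that $\xi$ projects to increasing lines, and we trivialize $\xi$ by $X$.

As we move along an orbit, the projection of $\xi$ turns monotonically, by the contact condition.
By the Anosov property it converges to the two ends of the interval as time goes to $\pm\infty$.
So it passes through each increasing line exactly once.
We obtain a $\pi$-equivariant contact embedding
\begin{equation}\label{embedding}
(\widetilde M,\xi)\hookrightarrow ST^*\mc O
\end{equation}
into the space of cooriented contact elements.
Since $ST^*\RR^2$ is tight, $\xi$ is universally tight.

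\subsection{The proof of Theorem~\ref{thm_anosov}}\label{subsec_axes}

Let $\gamma\neq1$, and let $g$ be as in (A2).
In each of two cases we find a knot $C$ which satisfies the hypotheses of Lemma~\ref{lem_criterion}.

\medskip\noindent\textbf{Case 1: $g$ has no fixed point.}
Then $\gamma$ acts properly on $\mc O$, the quotient $\mc A$ is an open annulus, and $M_\gamma\to\mc A$ is an $\RR$-bundle.
Join a point $(s,s')$ to $(g(s),g(s'))$ by a straight segment in the strip.
Since $g(s)-s$ has constant sign, the translates of this segment form an invariant curve along which both coordinates are strictly monotone in the same direction.
By (A3) the two leaf spaces provide $C^1$ coordinates on $\mc O$.
Approximating monotone functions in these coordinates, we obtain a smooth invariant curve all of whose tangent lines are increasing.
It projects to an embedded essential circle $\sigma\subset\mc A$.

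Over each point of $\sigma$ there is a unique point of $M_\gamma$ at which $\xi$ projects to the tangent line of $\sigma$.
These points form a Legendrian core $C$.
It is nowhere tangent to $X$, so $r(C)=0$.

Identify $(\mc A,\sigma)$ with $(S^1\times\RR,\,S^1\times\{0\})$.
By \eqref{embedding}, $M_\gamma$ embeds in $ST^*\mc A$.
As $C$ generates $\pi_1M_\gamma$, this lifts to an embedding into the cover
\[
\bigl(S^1\times\RR^2,\ \mathrm{Ker}(\cos\theta\,du-\sin\theta\,dx)\bigr),
\]
which takes $C$ to $\{u=\theta=0\}$.
This cover is universally tight.
It and its finite covers are exhausted by invariant solid tori, which have slope zero.
By (T1), every Legendrian core of $M_{\gamma^k}$ has twisting at most $0$.

\medskip\noindent\textbf{Case 2: $\gamma$ fixes a point $o\in\mc O$.}
The orbit $o$ projects to a closed orbit $C\subset M_\gamma$, which we orient so that it represents $\gamma$.
It is Legendrian for both $\xi$ and $\xi'$, with the same contact framing, and $r(C)=0$.
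The complement of $C$ has the infinite cyclic cover $(\mc O\setminus\{o\})\times\RR$, and $\gamma$ preserves the orientation of $\mc O$.
So its fundamental group is $\ZZ^2$.
The exterior of $C$ in a large solid torus is therefore $T^2\times[0,1]$, and $C$ is a core.

Let $C'$ be a $\xi$-Legendrian core with twisting $n$.
We claim that $n\leq2$.
A smooth isotopy from $C$ to $C'$ takes place in a compact subset of $M_\gamma$.
Cyclic subgroups of $\pi$ are separable~\cite{hamilton}, so this subset embeds in a finite cover $M'$ of $M$, by~\cite[Lemma 1.4]{scott}.
The trace of the isotopy is an embedded annulus in the Liouville domain $M'\times[-1,1]$.
It joins $C'$, in the boundary component carrying $\xi$, to $C$, in the one carrying $\xi'$.
Attaching Weinstein handles along these two knots closes the annulus to a smoothly embedded sphere of self-intersection
\[
(n-1)+(-1)=n-2.
\]

Attach two further Weinstein handles along knots with $\tb=3$ in disjoint Darboux balls, so that $b_2^+\geq2$.
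Then glue a concave symplectic cap~\cite{eh02} to each boundary component.
The result is a closed symplectic $4$-manifold with $b_2^+>1$.
By Taubes~\cite{taubes} it has a nonzero Seiberg--Witten invariant, so it contains no embedded sphere of positive self-intersection~\cite[Section 2.4]{gompf}.
This proves the claim.

The preimage of $C$ in $M_{\gamma^k}$ is again a closed orbit, so the same bound holds for every $k$.

\medskip
In both cases $C$ is an axis by Lemma~\ref{lem_criterion}.
Hence $\xi$ is balanced.
Case 2 applies to any fixed point $o$, so every closed orbit lifts to an axis.
\qed

\appendix

\section{Graded links in the $3$-torus}\label{sec_torus}

The $\ZZ$-graded skein module of~\cite{skeinhall} depends on a line field in $\xi$, and is defined by the relations (S1)--(S3) of~\cite{flags}.
We show that neither universal tightness nor Stein fillability prevents its empty link from vanishing.

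\begin{prop}
Give $T^3$ the contact structure $\mathrm{Ker}(\cos\theta\,du-\sin\theta\,dx)$ and the line field spanned by $\partial_\theta$.
Then $\emptyset=0$ in the $\ZZ$-graded Legendrian skein module.
\end{prop}

\begin{proof}
We use the elementary tangles of~\cite{flags}, namely strands $1_n$ of degree $n$, crossings $\sigma_{m,n}$, and cusps $\lambda_n,\rho_n$.
The relation (S1) gives
\[
1_1\otimes1_0=q\,\sigma_{1,0}\sigma_{0,1}+(q-1)\rho_0\lambda_0,\qquad
1_0\otimes1_1=q\,\sigma_{0,1}\sigma_{1,0}.
\]
Close up these tangles in a neighborhood $J^1S^1$ of the Legendrian circle $u=\theta=0$.
The two products of crossings have the same closure.
The closure of $\rho_0\lambda_0$ is the standard unknot, which equals $(q-1)^{-1}\emptyset$ by (S2).
So the closures of $1_1\otimes1_0$ and $1_0\otimes1_1$ differ by $\emptyset$.

Both closures consist of two circles $u=\mathrm{const}$ in the torus $\theta=0$.
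Translating the lower circle downwards, almost once around the $u$-circle, exchanges their order and preserves the gradings.
The two closures are therefore isotopic in $T^3$.
\end{proof}

With $\ZZ/2$-gradings the term with two cusps occurs in both relations, and the argument gives no constraint.

\begin{thebibliography}{EFM01}

\bibitem[Bar95]{barbot95}
T.~Barbot. Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles. {\em Ergodic Theory Dynam. Systems} 15, 1995.

\bibitem[Bar01]{barbot01}
T.~Barbot. Plane affine geometry and Anosov flows. {\em Ann. Sci. \'Ecole Norm. Sup.} 34, 2001.

\bibitem[BM]{bm}
J.~Bowden and T.~Massoni. Topological invariance of Liouville structures for taut foliations and Anosov flows. arXiv:2510.15325.

\bibitem[CG97]{cg}
S.~Chmutov and V.~Goryunov. Polynomial invariants of Legendrian links and their fronts. In {\em KNOTS '96 (Tokyo)}. World Scientific, 1997.

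\bibitem[Cor]{cornwell}
C.~Cornwell. Bennequin type inequalities in lens spaces. arXiv:1002.1546.

\bibitem[EFM01]{efm}
J.~Epstein, D.~Fuchs, and M.~Meyer. Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots. {\em Pacific J. Math.} 201, 2001.

\bibitem[EH01]{eh01}
J.~Etnyre and K.~Honda. Knots and contact geometry I. {\em J. Symplectic Geom.} 1, 2001.

\bibitem[EH02]{eh02}
J.~Etnyre and K.~Honda. On symplectic cobordisms. {\em Math. Ann.} 323, 2002.

\bibitem[EH03]{eh03}
J.~Etnyre and K.~Honda. On connected sums and Legendrian knots. {\em Adv. Math.} 179, 2003.

\bibitem[Eli93]{eliashberg}
Y.~Eliashberg. Classification of contact structures on $\RR^3$. {\em Int. Math. Res. Not.}, 1993.

\bibitem[ET98]{et}
Y.~Eliashberg and W.~Thurston. {\em Confoliations}. American Mathematical Society, 1998.

\bibitem[Fen94]{fenley}
S.~Fenley. Anosov flows in 3-manifolds. {\em Ann. of Math.} 139, 1994.

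\bibitem[FH13]{fh}
P.~Foulon and B.~Hasselblatt. Contact Anosov flows on hyperbolic 3-manifolds. {\em Geom. Topol.} 17, 2013.

\bibitem[FT97]{ft}
D.~Fuchs and S.~Tabachnikov. Invariants of Legendrian and transverse knots in the standard contact space. {\em Topology} 36, 1997.

\bibitem[FW87]{fw}
J.~Franks and R.~Williams. Braids and the Jones polynomial. {\em Trans. Amer. Math. Soc.} 303, 1987.

\bibitem[Gir00]{giroux}
E.~Giroux. Structures de contact en dimension trois et bifurcations des feuilletages de surfaces. {\em Invent. Math.} 141, 2000.

\bibitem[GS79]{gs}
R.~Greene and K.~Shiohama. Diffeomorphisms and volume-preserving embeddings of noncompact manifolds. {\em Trans. Amer. Math. Soc.} 255, 1979.

\bibitem[GS99]{gompf}
R.~Gompf and A.~Stipsicz. {\em 4-manifolds and Kirby calculus}. American Mathematical Society, 1999.

\bibitem[Hai19]{flags}
F.~Haiden. Flags and tangles. arXiv preprint, 2019.

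\bibitem[Hai21]{skeinhall}
F.~Haiden. Legendrian skein algebras and Hall algebras. {\em Math. Ann.} 381, 2021.

\bibitem[Ham01]{hamilton}
E.~Hamilton. Abelian subgroup separability of Haken 3-manifolds and closed hyperbolic $n$-orbifolds. {\em Proc. London Math. Soc.} 83, 2001.

\bibitem[Hon00]{honda}
K.~Honda. On the classification of tight contact structures I. {\em Geom. Topol.} 4, 2000.

\bibitem[Hoz]{hozoori}
S.~Hozoori. Symplectic geometry of Anosov flows in dimension 3 and bi-contact topology. arXiv:2009.02768.

\bibitem[HPS77]{hps}
M.~Hirsch, C.~Pugh, and M.~Shub. {\em Invariant manifolds}. Lecture Notes in Mathematics 583. Springer, 1977.

\bibitem[Kal]{kalf}
E.~Kalfagianni. An intrinsic approach to invariants of framed links in 3-manifolds. arXiv:1001.0174.

\bibitem[KL]{kl}
E.~Kalfagianni and X.-S.~Lin. The HOMFLY polynomial for links in rational homology 3-spheres. arXiv:q-alg/9509010.

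\bibitem[LR]{lr}
M.~Lavrov and D.~Rutherford. On the $S^1\times S^2$ HOMFLY-PT invariant and Legendrian links. arXiv:1206.5437.

\bibitem[Mit95]{mitsumatsu}
Y.~Mitsumatsu. Anosov flows and non-Stein symplectic manifolds. {\em Ann. Inst. Fourier} 45, 1995.

\bibitem[Mor86]{morton}
H.~Morton. Seifert circles and knot polynomials. {\em Math. Proc. Cambridge Philos. Soc.} 99, 1986.

\bibitem[Ng]{ng}
L.~Ng. A skein approach to Bennequin type inequalities. arXiv:0709.2141.

\bibitem[PC05]{cp}
P.~Pushkar and Yu.~Chekanov. Combinatorics of fronts of Legendrian links, and Arnol'd's 4-conjectures. {\em Russ. Math. Surv.} 60, 2005.

\bibitem[Rut06]{ru06}
D.~Rutherford. The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond. {\em Int. Math. Res. Not.}, 2006.

\bibitem[Rut]{ru11}
D.~Rutherford. HOMFLY-PT polynomial and normal rulings of Legendrian solid torus links. arXiv:1006.3285.

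\bibitem[Sco78]{scott}
P.~Scott. Subgroups of surface groups are almost geometric. {\em J. London Math. Soc.} 17, 1978.

\bibitem[Tau94]{taubes}
C.~Taubes. The Seiberg--Witten invariants and symplectic forms. {\em Math. Res. Lett.} 1, 1994.

\end{thebibliography}

\end{document}
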